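\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ram}{Ram}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}
\newcommand{\CW}{\mathcal W}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}

\title{Volumes of foliations by curves of bounded gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the volumes of log canonical foliated surfaces whose leaves are algebraic curves of bounded gonality satisfy the DCC. No bound is imposed on the surface, the boundary, or the genus of the leaves. For surfaces, this replaces the birational boundedness hypothesis in a theorem of Fan by a bound on the gonality alone. In every dimension, we show that the positive volumes of such foliations by curves are bounded away from zero. Both results rest on a genus-independent comparison between the relative canonical class of a family of covers and the relative log canonical class of its branch locus.
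\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties are complex. A set of real numbers satisfies the \emph{descending chain condition} (DCC) if it contains no infinite strictly decreasing sequence.

The volumes of lc pairs of fixed dimension, with coefficients in a DCC set, satisfy the DCC \cite{Ale94,HMX14}. This paper concerns the corresponding problem for foliations by algebraic curves.

\medskip
\noindent\textbf{Volumes of Foliations by Curves.} The following is the log form of a question of Pereira, Hacon--Langer, and Cascini.

\begin{ques}[cf. \cite{HL21,Cas21}]\label{ques}
Fix $n$ and a DCC set $I\subset[0,1]$. Let $(X,\CF,B)$ run over the projective lc foliated triples of dimension $n$ with coefficients in $I$ and $K_\CF+B$ big. Do the numbers $\vol(X,K_\CF+B)$ satisfy the DCC? Are they at least bounded away from zero?
\end{ques}

Fan \cite[Theorem 1.2]{Fan25} proved the DCC for triples that are birationally bounded by algebraically integrable families. This hypothesis bounds the variety, the boundary, and the leaves simultaneously. Han, Jiao, Li, and Liu \cite{HJLL24} obtained discreteness and lower bounds when the volume of a general leaf is fixed; see also \cite{PS19,CPT25}. Spicer and Tasin \cite{ST26} treated rank one foliations on log homogeneous varieties. On surfaces, Guo, Hu, and L\"u \cite{GHL26} proved the lower bound $1/6$ when $p_g(\CF)>0$, and L\"u and Zhang \cite{LZ26} proved the lower bound $1/15$ for hyperelliptic leaves of any genus.

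Our main result gives the DCC for any fixed gonality. The genus and gonality of a leaf are those of its smooth projective model.

\begin{thm}\label{main}
Fix a positive integer $k$ and a DCC set $I\subset[0,1]$. Let $\CS$ be the set of projective lc foliated triples $(X,\CF,B)$ such that $\dim X=2$, $\CF$ is algebraically integrable of rank one, the coefficients of $B$ lie in $I$, and one of the following holds:
\begin{enumerate}
\item a general leaf of $\CF$ has gonality at most $k$;
\item $\CF$ is the pullback, under a dominant rational map of surfaces of arbitrary degree, of a foliation whose general leaf has genus at least $2$ and gonality at most $k$.
\end{enumerate}
Then $\{\vol(X,K_\CF+B)\mid (X,\CF,B)\in\CS\}$ satisfies the DCC.
\end{thm}

Fan's hypothesis bounds the genus of the leaves, hence their gonality. So Theorem \ref{main} contains his theorem for foliations by curves on surfaces. It makes no assumption on the monodromy of the gonal map. For the second part of Question \ref{ques} we can allow any dimension.

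\begin{thm}\label{lower}
Fix positive integers $n,k$ and a DCC set $I\subset[0,1]$. There is $v>0$ with the following property. Let $(X,\CF,B)$ be a projective lc foliated triple of dimension $n$ with coefficients in $I$, whose general leaf is an algebraic curve of gonality at most $k$. If $K_\CF+B$ is big, then $\vol(X,K_\CF+B)\ge v$.
\end{thm}

\begin{rem}
These results do not settle Question \ref{ques}. We have not removed the bound on the gonality. In dimension at least three we prove only the lower bound, and not the DCC. Foliations of higher rank, which are allowed in \cite{Fan25}, are not treated.
\end{rem}

\noindent\textbf{Relative Canonical Classes of Covers.} For a family of Galois covers of $\bP^1$, such as a hyperelliptic fibration, the relative canonical class is pulled back from a family of weighted pointed rational curves. This fails for general covers: branch points belonging to different sheets can collide while the covering curve stays smooth. The main new ingredient is that such collisions cost only a bounded factor.

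\begin{thm}[see Theorem \ref{comparison}]\label{intro comparison}
Fix $n$ and $k$. There are constants $g_0$ and $c$ with the following property. Let $\CX\to Z$ be a generically smooth family of stable curves of genus at least $g_0$ over a smooth projective variety of dimension $n-1$. Suppose that its generic fibre is a cover of degree at most $k$, without intermediate covers, of a curve of genus at most $1$. Let $(\CW,\Delta)\to Z$ be a stable model of that curve marked by the branch points. Then
$$cK_{\CX/Z}-(K_{\CW/Z}+\Delta)$$
is pseudo-effective on a resolution of $\CX\dashrightarrow\CW$.
\end{thm}

The proof uses the loci where two sheets of the cover meet. It is related to Kulikov's use of the Hodge index theorem on fibre products \cite{Kul99}.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{prelim} restates the problem in terms of curves over function fields. Section \ref{covers} proves Theorem \ref{intro comparison} and constructs pluridifferentials of bounded weight. Section \ref{criteria} establishes two criteria for the DCC on surfaces. Section \ref{proofs} deduces Theorems \ref{main} and \ref{lower}.

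\section{Preliminaries}\label{prelim}
Our conventions on foliated triples and their singularities are those of \cite{HJLL24,Fan25}. We always assume $0,1\in I$. The letter $c$ denotes a positive constant depending only on the data fixed in the statement at hand; it may change from line to line.

\subsection{Notation}
Let $K$ be a finitely generated extension of $\bC$ of transcendence degree $n-1$. A \emph{curve} $C$ over $K$ is smooth, projective, and geometrically connected. Its gonality is taken over $\overline K$. A \emph{cover} $\pi:C\to W$ is a finite morphism, possibly over a finite extension of ground fields, and $\Ram(\pi)$ is its ramification divisor.

A \emph{model} of $C$ is a normal projective variety with function field $K'(C)$, where $K'/K$ is finite. It carries the rank one foliation $\CF$ whose field of first integrals is $K'$. A prime divisor is \emph{horizontal} if its valuation is trivial on $K'$, and \emph{vertical} otherwise. These are the non-invariant and the invariant divisors, respectively. A divisor on $C$ and the horizontal divisor it induces on a model are denoted by the same letter. All the divisors $K_\CF$ in a given argument are computed from one rational differential and its pullbacks.

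We compare $\bR$-Cartier divisors on different models after pulling them back to a common generically finite cover. We write $D\le D'$ if $D'-D$ is effective there, and $D\preceq D'$ if it is pseudo-effective. Intersection numbers on a variety $Y$ are divided by $[\bC(Y):K(C)]$ unless we call them \emph{unnormalized}. We often use Siu's inequality \cite[Theorem 2.2.15]{Laz04}: if $A$ is nef and $P$ is nef and big, then
\begin{equation}\label{siu}
A\preceq n\,\frac{A\cdot P^{n-1}}{P^n}\,P .
\end{equation}
We also use that the finite sums of elements of a DCC subset of $\bR^{\ge0}$ form a DCC set.

\subsection{Stable models}
A \emph{log curve} $(C,B)$ is a curve with an $\bR$-divisor whose coefficients lie in $[0,1]$. It is \emph{hyperbolic} if $\deg(K_C+B)>0$.

Let $(C,B)$ be hyperbolic and let $\Delta\ge B$ be reduced. There are a finite Galois extension $K'/K$ with group $G$, and a smooth projective $G$-variety $Z$ with function field $K'$, such that $(C,\Delta)$ extends to a stable pointed family $\CX_\Delta\to Z$ on which $G$ acts \cite{Knu83,dJ96}. Hassett's reduction \cite{Has03} gives a contraction $\CX_\Delta\to\CX_B$ onto the \emph{stable model} of $(C,B)$, on which
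$$P(C,B):=K_{\CX_B/Z}+B$$
is relatively ample. This divisor is nef \cite{Kol90,PX17} and is compatible with base change. Real weights cause no difficulty, as the walls between stability conditions are rational. We put $\vol(C,B):=P(C,B)^n$. If $n\ge2$ and $(C,B)$ is isotrivial, then $\CX_B$ can be taken to be a product, so $\vol(C,B)=0$.

We recall two standard facts; see \cite[Lemmas 3.4 and 4.3]{Dru21} and \cite[Section 3]{HJLL24}.
\begin{itemize}
\item[(F1)] The ramification formula for $K_\CF$ under a finite morphism has no vertical terms.
\item[(F2)] Vertical divisors over an lc foliated triple have non-negative discrepancy. On $\CX_B$ we have $K_\CF=K_{\CX_B/Z}$, and $(\CX_B,\CF,B)$ is lc.
\end{itemize}

\begin{lem}\label{monotone}
Let $\pi:C\to W$ be a cover, $(W,A)$ a hyperbolic log curve, and $X$ a model of $C$. Put $\Theta:=\pi^*A-\Ram(\pi)$.
\begin{enumerate}
\item If $N$ is nef on $X$, then $P(W,A)\cdot N^{n-1}\le(K_\CF+\Theta)\cdot N^{n-1}$.
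\item If $\Theta'\ge\Theta$ on $X$ and $K_\CF+\Theta'$ is $\bR$-Cartier, then $P(W,A)\le K_\CF+\Theta'$.
\item If $(C,B)$ is a log curve with $B\ge\Theta$, then $P(W,A)\le P(C,B)$. Equality holds if $B=\Theta$.
\end{enumerate}
\end{lem}
\begin{proof}
By (F1) we may enlarge $K'$ so that $X$ maps rationally to the stable model $\CW_A$. Let $Y\to X$ resolve this map. By (F1), (F2), and the Hurwitz formula, $K_{\CF_Y}+\Theta-P(W,A)$ is vertical and effective. Pushing it forward to $X$ gives (1). Since $P(W,A)$ is nef, the negativity lemma gives (2).

The inequality in (3) is (2) for $X=\CX_B$. If $B=\Theta$, let $X$ be the normalization of $\CW_A$ in $K'(C)$. There $K_\CF+B=P(W,A)$ by (F1). The reverse inequality is then (2) for the identity of $C$.
\end{proof}

\begin{lem}\label{adding}
Fix a DCC set $I$. Let $(C,B)$ be hyperbolic with coefficients in $I$, and put $P:=P(C,B)$.
\begin{enumerate}
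\item We have $\lceil B\rceil\preceq cP$ on $\CX_B$, and $P(C,\lceil B\rceil)\preceq cP$.
\item If $P$ is big and $\Delta\ge B$ is reduced with $\Delta\cdot P^{n-1}\le aP^n$, then $P(C,\Delta)\preceq n(1+a)P$.
\end{enumerate}
\end{lem}
\begin{proof}
The number $\deg(K_C+B)$ lies in a DCC set, so it is bounded away from zero. As $\deg B\le\deg(K_C+B)+2$, there is $\delta=\delta(I)>0$ such that $(C,(1-\delta)B)$ is hyperbolic. By Lemma \ref{monotone}(2), $P-\delta B$ is pseudo-effective and $P(C,\lceil B\rceil)\le P+\lceil B\rceil$. This gives (1), because $I\setminus\{0\}$ has a minimum. Part (2) follows from Lemma \ref{monotone}(1) and \eqref{siu}.
\end{proof}

For $(C,\Delta)$ hyperbolic with $\Delta$ reduced, put
$$V_m(C,\Delta):=H^0\bigl(\CX_\Delta,mP(C,\Delta)\bigr)^G .$$
Its elements are rational $m$-differentials on $C$. By Lemma \ref{monotone}(3), a cover $\pi:C\to W$ pulls $V_m(W,\Delta)$ back into $V_m(C,\Delta')$ whenever $\Delta'\supset\pi^{-1}(\Delta)$.

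For a vertical prime divisor $E$ on a model with a $G$-action, let $G_E\subset G$ be its stabilizer, and let $I_E\subset G_E$ be the subgroup acting trivially on $E$.

\begin{lem}\label{divisible}
Let $\CX\to Z$ be a $G$-equivariant family of nodal curves extending $C$, and let $s\ne0$ be a rational $m$-differential on $C$. Then $|I_E|$ divides $\ord_E(s)$ for every vertical prime divisor $E\subset\CX$.
\end{lem}
\begin{proof}
At the generic point of $E$, the cyclic group $I_E$ acts faithfully on the conormal line of $E$. It acts trivially on $\omega_{\CX/Z}|_E$, which is there a sheaf of relative differentials of $E$. The claim follows because the leading term of $s$ along $E$ is invariant.
\end{proof}

\subsection{Foliations by curves and gonality}
Let $(X,\CF,B)$ be a projective lc algebraically integrable triple of rank one. Let $K$ be its field of first integrals, and let $C$ be the curve with $K(C)=\bC(X)$. Closed points of $C$ are divisors over $X$. Define $B_C$ by giving a point its coefficient in $B$ if it is a divisor on $X$, and the coefficient $1$ otherwise. We call $(C,B_C)$ the \emph{generic log leaf}.

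\begin{lem}\label{volume}
If $K_\CF+B$ is big, then $(C,B_C)$ is hyperbolic and $\vol(X,K_\CF+B)=\vol(C,B_C)$.
\end{lem}
\begin{proof}
By log canonicity, (F1), and (F2), the pullback of $K_\CF+B$ to any higher model $Y$ is at most $K_{\CF_Y}+B_C$. Hence $(C,B_C)$ is hyperbolic, and pushing forward to its stable model gives $\vol(X,K_\CF+B)\le\vol(C,B_C)$. The opposite inequality follows from Lemma \ref{monotone}(2).
\end{proof}

The next lemma is well known; compare \cite{Poo07}.

\begin{lem}\label{gonality}
Let $C$ have gonality at most $k$.
\begin{enumerate}
\item There is a cover $C\to W_0$ over $K$ of degree at most $k$ with $g(W_0)\le(k-1)^2$.
\item Every curve covered by $C$ has gonality at most $k$. So does the normalization of every geometric component of the fibre of $\CX_\Delta\to Z$ over a point of codimension one.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Start with a rational subfield of index at most $k$ in $\overline K(C)$, and adjoin its Galois conjugates one at a time. Suppose the current field has degree $e$ over the first one and genus at most $(e-1)^2$, and the next step has degree $d$. By the Castelnuovo--Severi inequality the new genus is at most
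$$d(e-1)^2+(d-1)(de-1)\le(de-1)^2 .$$
The final field is Galois stable, so it descends to $K$.

(2) For the first assertion, take a function of degree at most $k$ and a non-constant coefficient of its characteristic polynomial. For the second, the component defines a valuation of $\overline K(C)$. Its restriction to a subfield $\overline K(t)$ of index at most $k$ is residually transcendental. It is therefore a Gauss valuation and has rational residue field. The residue degree is at most $k$.
\end{proof}

\section{Relative canonical classes of covers of bounded degree}\label{covers}
In this section we compare a curve of bounded gonality with a log curve of bounded genus. We then construct differentials on the latter. Throughout, $n\ge2$.

\begin{lem}\label{slice}
Let $Y$ be a smooth projective $n$-fold, $A$ a nef and big $\bQ$-divisor, and $D$ an effective divisor. Suppose that $(A+D)|_S$ is pseudo-effective for every component $S$ of $D$, and that $A-tD$ is not big for some $t>0$. Then $A^n\le(1+t)^nA^{n-1}\cdot D$.
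\end{lem}
\begin{proof}
Write $D=\sum d_SS$. On the big cone, the volume is $C^1$, and its derivative in the direction of $S$ is $n$ times the restricted volume along $S$ \cite[Theorems A and B]{BFJ09}. The restricted volume is at most the volume of the restriction. For $u\ge0$ we have $(A-uD)|_S\preceq(1+u)A|_S$. So, as long as $A-uD$ is big,
$$-\frac{d}{du}\vol(A-uD)\le n(1+u)^{n-1}\sum_S d_S\,A^{n-1}\cdot S .$$
Integrate up to the pseudo-effective threshold, which is at most $t$.
\end{proof}

\begin{thm}\label{comparison}
Fix $n$ and $k$. There are $g_0$ and $c$ with the following property. Let $\pi:C\to W$ be a cover over $K$ of degree at most $k$, with reduced branch divisor $\Delta$. Assume that $g(C)\ge g_0$, that $g(W)\le1$, and that $K(C)/K(W)$ has no proper intermediate field. Then $P(W,\Delta)\preceq cP(C,0)$.
\end{thm}
\begin{proof}
\noindent\textbf{Step 1}. In this step we define the divisors along which two sheets meet.

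We may assume $\deg\pi=k$ and $g(C)\ge2$, so that $(W,\Delta)$ is hyperbolic. Let $R$ be the reduced ramification divisor and put $\CX:=\CX_R$. The divisor
$$Q:=K_{\CX/Z}+\tfrac12R$$
is relatively nef. Hence it equals $P(C,\frac12R)$ and is nef. Since $K_{\CX/Z}\ge P(C,0)$, we have
\begin{equation}\label{RQ}
R\preceq2Q .
\end{equation}

Let $\CX^{[2]}\to\CX\times_Z\CX$ be Knudsen's modification \cite[\S2]{Knu83}, performed only where the diagonal section passes through a node. It inserts a rational bridge at those nodes. The diagonal becomes a section $\delta$ of $\CX^{[2]}\to\CX$ contained in the smooth locus. Thus $\delta\cong\CX$ is a Cartier divisor, and
\begin{equation}\label{diagonal}
-\delta|_\delta\sim K_{\CX/Z}.
\end{equation}

Let $\widehat C\to W$ be the Galois closure of $\pi$, and let $x_1,\dots,x_k:\widehat C\to C$ be the morphisms over $W$. Choose a smooth model $Y$ of $\widehat C$ over $Z$ on which all the maps $(x_i,x_j):Y\to\CX^{[2]}$, $i\ne j$, are morphisms. Put
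$$D_{ij}:=(x_i,x_j)^*\delta,\qquad Q_i:=x_i^*Q .$$
Near a ramification point, $\pi$ has the form $z\mapsto z^e$, and the sheets through that point differ by $e$-th roots of unity. So on $\widehat C$ we have
\begin{equation}\label{different}
D_{ij}\le x_i^*R,\qquad \sum_{j\ne i}D_{ij}=x_i^*\Ram(\pi).
\end{equation}

We claim that $x_i$ contracts every vertical component $S$ of $D_{ij}$. Otherwise $x_i$ and $x_j$ map $S$ onto the same divisor $E\subset\CX$ and induce the same map of residue fields. The fibres of $\CX\to Z$ are reduced, so $E$ has a uniformizer in $K'$. Hence $K'(C)/K'(W)$ is unramified at $E$. Hensel's lemma then gives $x_i=x_j$, a contradiction.

\medskip
\noindent\textbf{Step 2}. In this step we prove that $Q_j\preceq cQ_i$ for all $i,j$.

Join $i$ and $j$ by an edge if $3k\deg D_{ij}\ge\deg(Q_i+Q_j)$ on $\widehat C$. Since $g(W)\le1$, we have $\deg Q\le\frac32\deg\Ram(\pi)$. By \eqref{different}, the graph therefore has an edge. It is invariant under the Galois group, which acts primitively on $\{1,\dots,k\}$, so it is connected. It is thus enough to treat an edge $\{i,j\}$.

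Let $H$ be the pullback of an ample divisor on $Z$. For rational $\epsilon>0$, the divisors
$$A:=Q_i+Q_j+\epsilon H,\qquad A_0:=2Q_i+\epsilon H$$
are nef and big. Let $S$ be a component of $D:=D_{ij}$. On $S$ the maps $x_i$ and $x_j$ agree; call this map $x$. By \eqref{diagonal},
$$(A+D)|_S\equiv x^*(2Q-K_{\CX/Z})+\epsilon H|_S=x^*(K_{\CX/Z}+R)+\epsilon H|_S,$$
which is nef. Moreover $A-3kD$ has non-positive degree on $\widehat C$, so it is not big. Lemma \ref{slice} gives $A^n\le cA^{n-1}\cdot D$. On the other hand, \textbf{Step 1} and \eqref{RQ} give
$$A^{n-1}\cdot D=A_0^{n-1}\cdot D\le A_0^{n-1}\cdot x_i^*R\le A_0^n .$$
As $A-Q_j$ and $2A-A_0$ are nef, we obtain $Q_j\cdot A_0^{n-1}\le2^{n-1}A^n\le cA_0^n$. By \eqref{siu}, $Q_j\preceq cA_0$. Now let $\epsilon\to0$.

\medskip
\noindent\textbf{Step 3}. In this step we use the large genus to remove the boundary $\frac12R$.

Put $P_0:=P(C,0)$ and $\gamma:=(P_0+\epsilon H)^{n-1}$, and pull them back to $Y$ by $x_1$. Above every point of $\Delta$ some sheet is ramified. So the pullback of $\Delta$ to $\widehat C$ is at most $k\sum_jx_j^*R$. By \eqref{RQ} and \textbf{Step 2}, there is $c_1=c_1(n,k)\ge1$ with
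\begin{equation}\label{first}
\pi^*\Delta\cdot\gamma\le c_1Q\cdot\gamma=c_1\bigl(P_0+\tfrac12R\bigr)\cdot\gamma .
\end{equation}
Let $N:=\deg\Delta$. Since $2g(C)-2\le kN$, we can choose $g_0$ so that $N\ge6c_1$. The log curve $(W,\frac3N\Delta)$ is hyperbolic, so $P(W,\frac3N\Delta)\cdot\gamma\ge0$. By Lemma \ref{monotone}(1) and \eqref{first},
$$R\cdot\gamma\le P_0\cdot\gamma+\tfrac3N\pi^*\Delta\cdot\gamma\le\tfrac32P_0\cdot\gamma+\tfrac14R\cdot\gamma .$$
Thus $R\cdot\gamma\le2P_0\cdot\gamma$, and hence $\pi^*\Delta\cdot\gamma\le2c_1P_0\cdot\gamma$. Using Lemma \ref{monotone}(1) again,
$$P(W,\Delta)\cdot\gamma\le(1+2c_1)(P_0+\epsilon H)^n .$$
Apply \eqref{siu} and let $\epsilon\to0$.
\end{proof}

\begin{cor}\label{reduction}
Fix $n$, $k$, and a DCC set $I$. Let $(C,B)$ be hyperbolic, of gonality at most $k$, with coefficients in $I$. Then there are a cover $C\to W$ over $K$ and a reduced divisor $\Delta$ on $W$ such that $(W,\Delta)$ is hyperbolic, $P(W,\Delta)\preceq cP(C,B)$, and one of the following holds:
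\begin{itemize}
\item[(a)] $g(C)\le1$ and $(W,\Delta)=(C,\lceil B\rceil)$;
\item[(b)] $\Delta=0$ and $2\le g(W)\le c$;
\item[(c)] $g(W)\le1$, and $\Delta$ is the branch divisor of an intermediate cover $C_1\to W$ with $g(C_1)\ge2$.
\end{itemize}
\end{cor}
\begin{proof}
If $g(C)\le1$, use Lemma \ref{adding}(1). Otherwise factor the cover $C\to W_0$ of Lemma \ref{gonality}(1) into covers without intermediate fields. Let $C_1$ be the lowest curve of genus at least $2$ in this tower. By Lemma \ref{monotone}(3), $P(C_1,0)\le P(C,B)$. If $g(C_1)\le\max\{g_0,k^2\}$, take $W=C_1$. If not, then $C_1\ne W_0$, and Theorem \ref{comparison} applies to the cover from $C_1$ to the next curve $W$.
\end{proof}

In genus zero, the functions in the next proof form Olver's signature of a binary form \cite{Olv99}. L\"u and Zhang \cite[Section 4]{LZ26} used them for hyperelliptic fibrations, and that case of the lemma is essentially theirs.

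\begin{lem}\label{differentials}
Fix $g_1$. There is $m>0$ with the following property. Let $(W,\Delta)$ be hyperbolic with $\Delta$ reduced. Assume that $g(W)\le1$, or that $\Delta=0$ and $g(W)\le g_1$. Then $V_m(W,\Delta)\ne0$. If $(W,\Delta)$ is not isotrivial, then three elements of $V_m(W,\Delta)$ define a dominant rational map to $\bP^2_\bC$.
\end{lem}
\begin{proof}
Suppose first that $g:=g(W)\ge2$. The relative dualizing class $\psi$ on $\overline M_{g,1}$ is nef, and it is big on every subvariety meeting $M_{g,1}$ \cite[Theorem 0.4]{Kee99}. The augmented base locus of a nef divisor is the union of the subvarieties on which it is not big \cite{Bir17}. So $|m\psi|$ embeds $M_{g,1}$ for some $m=m(g)$. Pulling back sections proves the lemma in this case.

Suppose that $g(W)\le1$. We construct a quadratic differential $q$ whose polar divisor is $2\Delta$, and a connection $\nabla$ on $\Omega_W$ that is regular outside $\Delta$, such that
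\begin{equation}\label{nabla}
\nabla^jq\in V_{j+2}(W,\Delta)\qquad(j=0,1,2).
\end{equation}
The constructions are canonical, so we may carry them out over $K'$.

In genus zero, write $\Delta=\{a_1,\dots,a_N\}$ in a coordinate $x$ with $\infty\notin\Delta$. Put
$$u_i:=\frac{dx}{x-a_i}-\frac1N\sum_j\frac{dx}{x-a_j},\qquad q:=\sum_iu_i^2 .$$
The forms $u_i$ have constant residues, so they are sections of $P(W,\Delta)$. The leading coefficient of $q$ at $a_i$ is $(N-1)/N\neq0$. Let $\nabla$ be the connection for which $\prod(x-a_j)^{-2/N}dx$ is flat. Then $\nabla u_i=-u_i^2+q/N$, which gives \eqref{nabla}.

In genus one, put $q:=\sum_{a\in\Delta}\wp(z-a)\,dz^2$ and let $dz$ be flat. The Weierstrass equation of the stable model of $(W,a)$ shows that $\wp^{(j)}(z-a)\,dz^{j+2}$ is a section of $(j+2)P(W,a)$. Since $P(W,a)\le P(W,\Delta)$, we get \eqref{nabla}.

Now take the elements $q^3$, $(\nabla q)^2$, $q\nabla^2q$ of $V_6(W,\Delta)$, and put
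$$\phi:=(\nabla q)^2/q^3,\qquad \chi:=\nabla^2q/q^2,\qquad \theta:=\nabla q/q .$$
By hyperbolicity $q$ has a zero. Both $\phi$ and $\theta$ have poles at each zero of $q$, so $\phi\notin K$. Suppose that $\phi$ and $\chi$ are algebraically dependent over $\bC$. They then define a non-constant map $h$ from $W$ to a smooth projective complex curve $T$. The identities
$$\theta=\frac{d\phi}{2\chi-3\phi},\qquad q=\frac{\theta^2}{\phi}$$
show that $\theta$ and $q$ are pulled back from differentials on $T$. Let $\Sigma\subset T$ be the set of poles of these two differentials.

Let $w$ be a point with $h(w)\notin\Sigma$. Then $q$ is regular at $w$, so $w\notin\Delta$. Also $\theta$ is regular at $w$, so $q(w)\ne0$, and hence $h$ is unramified at $w$. Thus the general fibres of $W$ are covers of $T$ of fixed degree, branched only over $\Sigma$, and marked only over $\Sigma$. There are finitely many such marked covers, so $(W,\Delta)$ is isotrivial.
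\end{proof}

\section{DCC of volumes for two classes of foliated surfaces}\label{criteria}
In this section $n=2$, and the gonality plays no role. The first criterion localizes the volume along the vertical zeros of a pluridifferential. The formula is in the spirit of the index formulas for affine structures along leaves \cite{GR12}. Compare also the use of an effective canonical divisor in \cite{GHL26}.

\begin{prop}\label{dcc differential}
Fix $m$ and a DCC set $I$. The numbers $\vol(C,B)$, where $g(C)\ge2$, $V_m(C,0)\ne0$, and $B$ has coefficients in $I$, satisfy the DCC.
\end{prop}
\begin{proof}
\noindent\textbf{Step 1}. In this step we describe $P:=P(C,B)$ on a semistable model. Intersection numbers in this proof are unnormalized.

Take $0\ne s\in V_m(C,0)$, and let $\Delta$ consist of the points of $B$ and the zeros of $s$. Let $\CX\to Z$ be the minimal resolution of $\CX_\Delta$, with marked sections $D_j$. Put $L:=K_{\CX/Z}+\sum D_j$, so that $L\cdot D_j=0$. Write $B=\sum b_jD_j$ and $a_j:=\ord_{D_j}(s)/m\ge0$. The section $s$ gives
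\begin{equation}\label{U}
L\sim_\bQ\sum_j(1+a_j)D_j+\sum_Ev_EE,\qquad v_E\ge0,
\end{equation}
where $E$ runs over the vertical curves.

A \emph{tail} $T$ is a tree of rational curves in a fibre which meets the rest of the fibre in one node. Let $(a_T,b_T)$ be the sum of the pairs $(a_j,b_j)$ over the sections meeting $T$. We call $T$ \emph{light} if $b_T<1$. Blowing down the light tails, one $(-1)$-curve at a time, makes $K_{\CX/Z}+B$ relatively nef. Each light tail is the total transform of one of the exceptional curves. Therefore $K_{\CX/Z}+B=P+\sum_{T\text{ light}}(1-b_T)T$, and
\begin{equation}\label{P2}
P^2=L^2+\sum_j(1-b_j)^2D_j^2+\sum_{T\text{ light}}(1-b_T)^2 .
\end{equation}

\medskip
\noindent\textbf{Step 2}. In this step we distribute $P^2$ among the vertical curves.

Put
$$f(a,b):=1-\frac{\max\{1-b,0\}^2}{1+a}\qquad(a,b\ge0).$$
To a point $x$ of the normalization $\widetilde E$ of a vertical curve we assign a number $\gamma_x$ as follows.
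\begin{itemize}
\item If $x\in D_j$, then $\gamma_x:=1-f(a_j,b_j)$.
\item At the node attaching a light tail $T$, put $\gamma_x:=1-f(a_T,b_T)$ on the branch outside $T$, and the negative of this on the branch inside $T$.
\item On branches of other nodes $\gamma_x:=0$, and at all remaining points $\gamma_x:=1$.
\end{itemize}
We claim that
\begin{equation}\label{localization}
P^2=\sum_Ev_E\Bigl(2g(\widetilde E)-2+\sum_{x\in\widetilde E}(1-\gamma_x)\Bigr).
\end{equation}
By \eqref{U}, $L^2=\sum v_E\,L\cdot E$. So the right side equals $L^2-\sum v_E\gamma_x$, the sum being over marked points and branches of nodes.

Intersecting \eqref{U} with $D_j$ gives $v_E=-(1+a_j)D_j^2$ after summing over the curves $E$ that meet $D_j$. So the points of $D_j$ together contribute $(1-b_j)^2D_j^2$.

Let $T$ be a light tail, and let $E\not\subset T$ and $E'\subset T$ pass through its attaching node. Intersecting \eqref{U} with $T$ gives $v_{E'}-v_E=1+a_T$. So this node contributes $(1-b_T)^2$. Now \eqref{localization} follows from \eqref{P2}.

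Let $\overline E$ be the quotient of $\widetilde E$ by $G_E/I_E$, with ramification index $r_y$ over $y\in\overline E$. Dividing \eqref{localization} by $|G|$ and using the Hurwitz formula, we get
\begin{equation}\label{orbits}
\vol(C,B)=\sum_{E\bmod G}\frac{v_E}{|I_E|}\,\Phi_E,\qquad
\Phi_E:=2g(\overline E)-2+\sum_{y\in\overline E}\Bigl(1-\frac{\gamma_y}{r_y}\Bigr).
\end{equation}
By Lemma \ref{divisible}, $v_E/|I_E|\in\frac1m\bZ^{\ge0}$. It remains to put all the $\Phi_E$ in one DCC subset of $\bR^{\ge0}$.

\medskip
\noindent\textbf{Step 3}. In this step we study the numbers $\Phi_E$.

All the pairs $(a_j,b_j)$ and $(a_T,b_T)$ lie in $J:=\frac1m\bZ^{\ge0}\times I_+$, where $I_+$ is the set of finite sums of elements of $I$. Every sequence in $J$ has a coordinatewise non-decreasing subsequence.

Suppose that $E$ lies in no light tail. The terms $1-\gamma_y/r_y$ then lie in a fixed DCC subset of $[0,1]$, so $\Phi_E$ lies in a fixed DCC set. Since $f(a,b)\ge b$ for $b\le1$, we also have $|G_E/I_E|\,\Phi_E\ge P\cdot E\ge0$.

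Suppose that $E$ lies in a light tail. Then $E\cong\bP^1$, and $G_E/I_E$ fixes the node $x_0\in E$ leading towards the rest of the fibre. So this group is cyclic, of some order $r$. It fixes a second point $x_1$ and acts freely outside $\{x_0,x_1\}$.

Each point $x\ne x_0$ carries an element $z_x\in J$ with $\gamma_x=1-f(z_x)$, namely the pair belonging to the section or tail at $x$, or else $0$. Moreover $\gamma_{x_0}=f(\sum z_x)-1$. Write $z_1$ for the element at $x_1$, and $z_2,\dots,z_l$ for the non-zero elements on the free orbits. Then
$$\Phi_E=\sum_{i=2}^lf(z_i)-\frac{f(z_1+rz)-f(z_1)}r,\qquad z:=\sum_{i=2}^lz_i .$$

The function $f$ is $C^1$, it vanishes at $0$, and both of its partial derivatives are non-increasing in both variables. Differentiating shows that the last expression is non-decreasing in each coordinate of each $z_i$. It is non-decreasing in $r$, because $t\mapsto f(z_1+tz)$ is concave. It is unchanged when a zero is appended to the list $z_2,\dots,z_l$, and it vanishes when all the $z_i$ do. In particular $\Phi_E\ge0$.

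By Higman's lemma, any sequence of data $(r,z_1;z_2,\dots,z_l)$ has two terms such that the earlier one, after inserting zeros in its list, is at most the later one in every entry. So these values of $\Phi_E$ also satisfy the DCC.
\end{proof}

The second criterion uses reduction of singularities in a family of foliations, as in \cite{PS19}, and passes to limiting coefficients, as in \cite{Ale94,Fan25}. The generic member of the family need not be algebraically integrable, and the surfaces themselves need not be bounded.

\begin{prop}\label{dcc map}
Fix $c_0>0$ and a DCC set $I$. Consider the hyperbolic log curves $(C,B)$ with coefficients in $I$ for which there is a dominant rational map $h$ to $\bP^2_\bC$, defined by functions in $K(C)$, such that $H:=h^*\mathcal O(1)\preceq c_0P(C,B)$. Their volumes satisfy the DCC.
\end{prop}
\begin{proof}
Suppose that $v_i:=\vol(C_i,B_i)$ is strictly decreasing. We pass to subsequences freely and usually omit the index $i$. In this proof, constants may depend on the sequence but not on $i$. Note that $P:=P(C,B)$ is big and $P^2\le v_1$.

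\medskip
\noindent\textbf{Step 1}. In this step we map to a bounded family of foliated surfaces.

Take a smooth model dominating $\CX_B$ on which $h=[s_0:s_1:s_2]$ is a morphism. The Wronskians $s_a\,ds_b-s_b\,ds_a$ are sections of $2H+K_\CF$, not all zero. They define the map to the dual plane which records the tangent line to the image of the leaf. Together with $h$, this gives a map onto a surface $S_0$ in the flag variety of $\bP^2$. The contact form restricts to a foliation $\CG$ on $S_0$, and $\CF$ is its pullback.

Let $A$ be the pullback of $\mathcal O(1,1)$. Since $K_\CF\cdot P\le P^2$, we have $A\cdot P\le(3c_0+1)P^2$. So $A\preceq cP$ by \eqref{siu}, and $A^2$ is bounded. This bounds both the degree of $S_0$ and $d:=[K(C):\bC(S_0)]$.

Let $\Theta\subset C$ be the union of the support of $B$ and the zeros of one non-zero Wronskian. It contains every horizontal ramification divisor over $S_0$. By Lemma \ref{adding}(1), $\Theta\cdot P\le cP^2$. Both parts of Lemma \ref{adding} then give $\Theta\preceq cP(C,\Theta)\preceq cP$ on $\CX_\Theta$. Hence $A\cdot\Theta$ is bounded, and the divisorial part $\Theta_0$ of the image of $\Theta$ in $S_0$ has bounded degree.

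\medskip
\noindent\textbf{Step 2}. In this step we construct good models.

We may assume that $d$ is constant, and that the pairs $(S_0,\Theta_0)$ are the fibres over points $t_i$ of a family with irreducible base $T$. We may also assume that each proper closed subset of $T$ contains $t_i$ for only finitely many $i$.

Resolve the geometric generic fibre and apply Seidenberg's theorem \cite[Chapter 1]{Bru15}. Let $\Delta$ be the union of the non-invariant curves that are exceptional or lie over $\Theta_0$. Further blow-ups create only invariant curves, and they make $\Delta$ smooth and everywhere transverse to the foliation.

Spread this out after a generically finite base change and shrinking $T$. We get a family of triples $(S,\CG,\Delta)$ with $S$ smooth and $\Delta$ smooth and transverse to $\CG$. The singular points of $\CG$ form disjoint sections and have non-nilpotent linear part. Fix a relatively ample divisor $A_1$ such that $A_1\pm K_S$, $A_1\pm K_\CG$, and $A_1\pm\Delta$ are relatively ample. Since $A$ is big on the generic fibre, we may assume that
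\begin{equation}\label{A1}
\Delta\preceq A_1\preceq cP .
\end{equation}

Over $t_i$ the foliation $\CG$ has a rational first integral. So each singular point is analytically $px\partial_x+qy\partial_y$ with $p,q$ coprime non-zero integers. Call it a \emph{saddle} if $pq<0$ and \emph{dicritical} if $pq>0$. The generic fibre has only reduced singularities. So each positive rational eigenvalue ratio occurs only over a proper closed subset of $T$. Hence $pq\to\infty$ at the dicritical points as $i\to\infty$.

Let $\widetilde S\to S$ be the weighted blow-up of the dicritical points with weights $(p,q)$, and let $\Gamma$ be its reduced exceptional divisor. On $\widetilde S$ the foliation is a fibration, and $K_{\widetilde\CG}+\Gamma$ is the pullback of $K_\CG$. The components of $\Gamma$ have self-intersection $-1/pq$. The union of $\Delta$, $\Gamma$, and any finite set of fibres containing the singular ones is a toroidal boundary.

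Let $X$ be the normalization of $\widetilde S$ in $K(C)$, and let $g:X\to S$ be the induced morphism. The cover $X\to\widetilde S$ is branched only along such a boundary, so it is locally toric. Let $D_1,\dots,D_l$ be the components of $g^{-1}(\Delta)$, and let $\Gamma_X$ be the reduced preimage of $\Gamma$. The local description gives the following.
\begin{itemize}
\item[(i)] The components of $\sum D_j+\Gamma_X$ are disjoint, their number is bounded, and $(X,\CF,\sum D_j+\Gamma_X)$ is lc \cite[Lemma 3.1]{ACSS21}.
\item[(ii)] Outside $\Gamma_X$, the surface $X$ has cyclic quotient singularities of order at most $d$.
\item[(iii)] Outside $\Gamma_X$, distinct vertical curves meet only over saddles. Each point over a saddle lies on exactly two vertical branches, and their local intersection number is at most $1$.
\end{itemize}
By (i) and the projection formula, the numbers $D_j^2$ lie in a finite set, and $\Gamma_X^2\to0$.

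The divisor $B$ is supported on $\sum D_j+\Gamma_X$. We may assume that $l$ is constant, and that the coefficient $b_{ij}$ of $D_j$ in $B_i$ is non-decreasing in $i$, with limit $b_j$. Put
$$B^+:=\sum b_jD_j+\Gamma_X,\qquad M:=K_\CF+B^+=g^*(K_\CG+\Delta)-\sum(1-b_j)D_j .$$
By Lemma \ref{volume}, $v_i=\vol(X,K_\CF+B)\le\vol(X,M)$.

\medskip
\noindent\textbf{Step 3}. In this step we show that $\vol(X,M)$ takes finitely many values.

By transversality, $K_\CG+\Delta$ has degree zero on each component of $\Delta$. So
$$M^2=d\,(K_\CG+\Delta)_S^2+\sum(1-b_j)^2D_j^2$$
takes finitely many values; the first intersection number is computed on $S$.

Let $M=P^++N$ be the Zariski decomposition. By Lemma \ref{monotone}(2), $M$ is the sum of the pushforward of $P(C,B^+)$, which is nef, and an effective vertical divisor. So $N$ is vertical. As $M\cdot\Gamma_X=0$, it follows that $P^+\cdot\Gamma_X=0$ and that $N$ is disjoint from $\Gamma_X$.

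Let $E$ be a component of $N$. It has negative self-intersection, so it meets another vertical curve. By (iii), the number of such $E$ is bounded. Put $\Lambda:=g(E)$. Adjunction on $S$ gives $-\Lambda^2\le2+A_1\cdot\Lambda$. Intersecting $g^*\Lambda$ with $E$ and using (iii), we get
\begin{equation}\label{adjunction bound}
-E^2\le c\,(1+A_1\cdot E).
\end{equation}

Write $A_1\equiv\lambda P^++u$ on $X$, with $u\cdot P^+=0$. By \eqref{A1}, $A_1\preceq cM$, so $\lambda\le c$. Hence
$$-u^2=\lambda\,A_1\cdot P^+-A_1^2\le\lambda\,A_1\cdot M\le c .$$
Since $P^+\cdot E=0$, the Hodge index theorem gives
$$(A_1\cdot E)^2=(u\cdot E)^2\le u^2E^2\le-cE^2 .$$
Together with \eqref{adjunction bound}, this bounds $A_1\cdot E$ and $-E^2$.

It follows that the intersection numbers of $E$ with the components of $N$, with the $D_j$, and with $g^*(K_\CG+\Delta)$ are bounded. By (ii) they lie in $\frac1{d!}\bZ$. These numbers and the fixed $b_j$ determine $N^2$. So we may assume that $\vol(X,M)=M^2-N^2$ is a constant $v$, with $v\ge v_i>0$.

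\medskip
\noindent\textbf{Step 4}. In this step we show that $v_i\to v$.

Since $\lambda\le c$, \eqref{siu} and \eqref{A1} give $\sum D_j\preceq A_1\preceq cP^+$. As $b_{ij}\to b_j$, there are $\epsilon_i\to0$ with
$$K_\CF+B\succeq(1-\epsilon_i)P^+-\Gamma_X .$$
The right side has self-intersection $(1-\epsilon_i)^2v+\Gamma_X^2$, which tends to $v$. For large $i$ it has positive degree against the nef divisor $P^+$. By Riemann--Roch, its volume is then at least its self-intersection. Thus $v_i\to v$. This is impossible for a strictly decreasing sequence with $v_i\le v$.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
We may discard the triples of volume zero. By Lemma \ref{volume}, it suffices to consider $\vol(C,B)$ for the generic log leaf $(C,B)$.

In case (1), apply Corollary \ref{reduction} to $(C,B)$. In case (2), $C$ covers a curve $C'$ of genus at least $2$ and gonality at most $k$. Apply the corollary to $(C',0)$, and note that $P(C',0)\le P(C,B)$. In both cases we obtain $(W,\Delta)$ with $P(W,\Delta)\preceq cP(C,B)$.

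Suppose that $(W,\Delta)$ is not isotrivial. Lemma \ref{differentials} gives a dominant map $h$ to $\bP^2$ with
$$h^*\mathcal O(1)\preceq mP(W,\Delta)\preceq mcP(C,B),$$
where $m$ depends only on $k$ and $I$. These volumes satisfy the DCC by Proposition \ref{dcc map}.

Suppose that $(W,\Delta)$ is isotrivial. Case (a) of the corollary does not occur, since $P(C,B)$ is big. In case (b), put $C_1:=W$. In case (c), the curve $C_1$ is isotrivial, because a fixed punctured curve has finitely many \'etale covers of given degree. Either way, $C$ covers an isotrivial curve $C_1$ of genus at least $2$.

The stable model of $C_1$ may be taken to be a product $D\times Z$, with $G$ acting diagonally. The hyperbolic orbifold $D/G$ has a non-zero $12$-differential. Indeed, this is clear if it has positive genus. In genus zero it amounts to the inequality
$$\sum_y\lfloor12(1-1/r_y)\rfloor\ge24$$
for the ramification indices $r_y$. The inequality holds if there are at least four orbifold points. It also holds for the triples $(2,3,7)$, $(2,4,5)$, and $(3,3,4)$, and every hyperbolic triple dominates one of these.

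Thus $V_{12}(C_1,0)\ne0$, and so $V_{12}(C,0)\ne0$. These volumes satisfy the DCC by Proposition \ref{dcc differential}. A union of two DCC sets satisfies the DCC.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Lemma \ref{volume}, we must bound $\vol(C,B)$ from below when $P:=P(C,B)$ is big. We use induction on $n$, for all DCC sets $I$ at once. For $n=1$ the volume is $\deg(K_C+B)$, which lies in a DCC set. Assume $n\ge2$.

\medskip
\noindent\textbf{Step 1}. In this step we add the divisor of a differential to the boundary.

Take $\pi:C\to W$ and $\Delta$ as in Corollary \ref{reduction}. By Lemma \ref{differentials}, there is a non-zero element of $V_m(W,\Delta)$ with $m=m(n,k,I)$. Let $s$ be its pullback to $C$.

Let $\Delta_1$ be the reduced divisor supported on $B+\pi^*\Delta$. Lemma \ref{adding}(1), applied to $(C,B)$ and to $(W,\Delta)$, gives $\Delta_1\cdot P^{n-1}\le cP^n$. By Lemma \ref{adding}(2), $P(C,\Delta_1)\preceq cP$.

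Let $\Delta_2$ be obtained from $\Delta_1$ by adding the zeros of $s$. Since $s\in V_m(C,\Delta_1)$, we also have $\Delta_2\cdot P^{n-1}\le cP^n$. So $L:=P(C,\Delta_2)$ satisfies $P\le L\preceq cP$. It is enough to bound $L^n$ from below.

\medskip
\noindent\textbf{Step 2}. In this step we pass to a vertical divisor.

On $\CX_{\Delta_2}$, the zero divisor of the section $s$ of $mL$ consists of marked sections and vertical divisors. As $L$ is big and is trivial on the marked sections, $s$ vanishes along a vertical prime divisor $E$ on which $L$ is big. Summing over the orbit of $E$ and using Lemma \ref{divisible}, we obtain
\begin{equation}\label{induction}
m\vol(C,\Delta_2)\ge\frac{(L|_E)^{n-1}}{|G_E/I_E|},
\end{equation}
where the intersection number on the right is unnormalized.

Let $C_E$ be the normalized generic fibre of $E$ over its image in $Z$, viewed as a curve over its field of constants. Let $\Delta_E$ consist of its marked points and the preimages of the nodes. The gluing morphisms of moduli stacks of stable curves are finite. So, after an alteration of the base, the stable model of $(C_E,\Delta_E)$ is one of the pieces from which our family is glued. Hence $L|_E=P(C_E,\Delta_E)$.

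Let $C''$ be the quotient of $C_E$ by $G_E/I_E$. Define $B''$ by giving coefficient $1$ to the images of points of $\Delta_E$, and coefficient $1-1/r$ to every other branch point of index $r$. By Lemma \ref{monotone}(3), the right side of \eqref{induction} equals $\vol(C'',B'')$, which is therefore positive.

The ground field of $C''$ has transcendence degree $n-2$. Its gonality is at most $k$ by Lemma \ref{gonality}(2). The coefficients of $B''$ lie in the DCC set $\{1-1/r\mid r\ge1\}\cup\{1\}$. The induction hypothesis completes the proof.
\end{proof}

\end{document}
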